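\documentclass{article}

\title{Community Recovery in the Geometric SBM from the Graph Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\osc}{\mathrm{osc}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
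\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
The Geometric Stochastic Block Model (GSBM) describes networks whose edges depend both on hidden communities and on positions in space. Its recovery theory, including the sharp threshold of Gaudio and Jin, assumes that the positions are observed. We show that the graph alone is enough, already at bounded average degree. We give one polynomial-time algorithm that is told neither the positions, the connection functions, the dimension $d\ge 2$, nor the number of communities. It mislabels at most a fraction $\exp(-\lambda^{1-o(1)})$ of the vertices once the intensity $\lambda$ exceeds a constant, even if densities and connection functions vary across space. For symmetric communities and strictly decreasing connection functions, a second phase attains the optimal error $\exp(-(1+o(1))\lambda\min\{I,D\})$, however slowly $\lambda$ grows. Here $I$ is the Chernoff--Hellinger divergence that governs the problem with observed positions, and $\lambda D$ is the mean degree. In particular, the Gaudio--Jin threshold is then attained without positions or parameters, provided the graph is above the threshold for isolated vertices.
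\end{abstract}

\section{Introduction}
\label{sec:intro}
Community detection asks for the hidden groups that explain the edges of a network. Most of its theory has been developed for the \emph{Stochastic Block Model} (SBM) \cite{Holland1983}, in which the probability of an edge depends only on the groups of its endpoints; see \cite{Abbe2018}. A sparse SBM has almost no triangles, whereas social networks have many. The \emph{Geometric Stochastic Block Model} (GSBM) of Sankararaman and Baccelli \cite{SB2018} repairs this by placing the vertices in a $d$-dimensional space according to a Poisson process of intensity $\lambda$. Two vertices at distance $t$ are joined with probability $\fin(t)$ if they share a community and $\fout(t)$ otherwise.

Two regimes have been studied. At bounded degree, partial recovery is impossible for small $\lambda$ and, when $d\ge2$, possible for large $\lambda$ \cite{ABS2021}. At logarithmic degree, exact recovery has a sharp threshold, found by Gaudio, Niu and Wei \cite{GNW2024} for step functions and by Gaudio and Jin \cite{GJ2025} for general $\fin$ and $\fout$. These results give the estimator the position of every vertex. Yet the space in such a model is usually latent, and the data consist of the graph. Abbe, Baccelli and Sankararaman \cite{ABS2021} presented known positions as a first step towards models with missing positions, and the survey \cite{DD2023} singles out the same problem.

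Hiding the positions removes the starting point of the algorithms in these papers, which cut space into blocks. It also leaves a difficulty that is specific to bounded degree. Any local rule for deciding whether two vertices share a community now fails at a positive density of places. One such failure can merge two communities, and some failures occupy arbitrarily large regions. The failures must be found and repaired without knowing where any vertex is.

In this paper we solve the problem from the graph alone, without knowledge of the model.
\begin{itemize}
\item For any number of identifiable communities and any $d\ge2$, one algorithm recovers all but a small fraction of the labels once the average degree is a large enough constant (Theorem \ref{thm:main}). Almost-exact recovery is possible if and only if the degree diverges.
\item For symmetric communities with strictly decreasing connection functions, we determine the optimal error exponent and attain it (Theorems \ref{thm:sharp} and \ref{thm:impossibility}). At the level of exponents, the only cost of hiding both positions and parameters is that isolated vertices can no longer be labeled.
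\end{itemize}
We do not locate the critical intensity for partial recovery, and the constant produced by our proof is very large.

\subsection{Related Work}
The closest work with observed positions is \cite{ABS2021,GNW2024,GJ2025}. The first of these also explains how to run its algorithm without the connection functions, still using the positions. Further work in this line includes \cite{AKL2024,GGNW2024,GG2025,GJ2026,HOS2026}. We follow the two-phase plan of \cite{GNW2024,GJ2025}, and the counting of void regions in Section \ref{sec:propagate} is in the spirit of their visibility graph.

With hidden positions, exact recovery has been studied in the Geometric Block Model, where the connection functions are indicators \cite{GMPS2023,Repair2026}. The triangle-counting algorithm of \cite{GMPS2023} works at logarithmic degree, and the spectral method of \cite{ABD2021} treats soft connection functions at linear degree. We know of no earlier recovery guarantee for the GSBM with hidden positions at bounded degree, and no earlier optimal error exponent. For the ordinary SBM, the Chernoff--Hellinger threshold is due to Abbe and Sandon \cite{AS2015}, who also attained it with unknown parameters \cite{AS2015b}, and the minimax error exponent is due to Zhang and Zhou \cite{ZZ2016}.

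Several tools are borrowed. Comparing vertices through their numbers of common neighbors goes back to the similarity distance of Lov\'asz and Szegedy \cite{LS2010}. It is used for graphon estimation in \cite{ZLZ2017}, and clusters built from common neighbors are used to reconstruct latent geometry in \cite{HJM2024}. Removing defects scale by scale follows G\'acs \cite{Gacs1986} and Bravyi and Haah \cite{BH2013}. A multi-scale method for synchronization on a known grid appears in \cite{AMMSS2018}. Our pruning rule differs from these in using no coordinates.

\subsection{Notation and Organization}
We write $[k]=\{1,\dots,k\}$, $B(z,t)$ for a Euclidean ball, and $\nu_d$ for the volume of the unit ball. Positive constants $c,C$ depend only on the model and may change from line to line. ``With high probability'' refers to $n\to\infty$. In Sections \ref{sec:twins}--\ref{sec:refine}, $\lambda$ is assumed to exceed a sufficiently large constant, and $o(\cdot)$ refers to $\lambda\to\infty$, uniformly over $n$ and over the configurations under discussion.

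Section \ref{sec:model} gives the model and the results, and Section \ref{sec:algorithm} gives the algorithm and an outline of the proof. Sections \ref{sec:twins} and \ref{sec:prune} analyze the first phase, and Sections \ref{sec:propagate} and \ref{sec:refine} the second. Section \ref{sec:impossibility} proves the lower bounds, and Section \ref{sec:conclusion} lists open problems.

\section{Model and Main Results}
\label{sec:model}
We scale space so that edges have length at most one. The integers $d\ge2$ and $k\ge2$ are fixed. The intensity $\lambda=\lambda_n$ may be constant or may grow, subject to $2\le\lambda\le(\log n)^{O(1)}$.

\begin{definition}
Let $\T$ be the $d$-dimensional torus of volume $n$ and side $L=n^{1/d}$. Let $\mu$ be a measure on $X=\T\times[k]$, and let $W:X\times X\to[0,1]$ be symmetric and measurable. The graph $G=(V,E)$ is generated as follows.
\begin{enumerate}
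\item The vertices form a Poisson process on $X$ with intensity $\lambda\mu$. Vertex $u$ is the point $x_u=(z_u,\sigma_u)$, with \emph{position} $z_u$ and \emph{label} $\sigma_u$.
\item Each pair $u\ne v$ is joined independently with probability $W(x_u,x_v)$.
\item The vertices are numbered uniformly at random, and only $G$ is observed.
\end{enumerate}
The \emph{GSBM} is the case in which $\mu$ is Lebesgue measure times a positive prior $\pi$, and $W((z,i),(z',j))=f_{ij}(\|z-z'\|)$.
\end{definition}

Write $W_x=W(x,\cdot)$. Let $\osc_s(x,y)$ be the supremum of $|W(x',y')-W(x,y)|$ over all $x',y'$ obtained by moving the positions of $x,y$ by at most $s$. We assume it is measurable.

\begin{assumption}
\label{ass:regular}
For a constant $C_0$ that does not depend on $n$:
\begin{enumerate}[label=(\roman*)]
\item $\mu$ has a density between $1/C_0$ and $C_0$, and $W$ vanishes at distances greater than one.
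\item $\int\osc_s(x,y)\,d\mu(y)\le C_0s$ for all $x$ and $s\le1$.
\item $\int W_x^2\,d\mu\ge1/C_0$ for all $x$, and $\int(W_x-W_y)^2d\mu\ge1/C_0$ whenever $x,y$ have different labels.
\item For $i\ne j$, either $W$ vanishes between labels $i$ and $j$, or $\int_{\T\times\{j\}}W_x\,d\mu\ge1/C_0$ for every $x$ with label $i$.
\end{enumerate}
\end{assumption}

This covers every GSBM whose functions $f_{ij}$ have bounded variation and vanish on $(1,\infty)$, provided the rows $(f_{i1},\dots,f_{ik})$ are nonzero and distinct in $L^1$. Indeed, (i) and (iv) are clear, and (ii) follows from bounded variation. If $W_{(z,i)}=W_{(z',j)}$ almost everywhere, then comparing centers of mass gives $z=z'$, and hence $i=j$. Now (iii) follows from continuity of translations in $L^2$ and compactness. Distinct rows are plainly necessary for recovery. The functions need not be monotone, and they may take the values $0$ and $1$.

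Our sharp results concern the following case.

\begin{assumption}
\label{ass:symmetric}
The model is a GSBM with uniform prior, $f_{ii}=\fin$, and $f_{ij}=\fout$ for $i\ne j$. On $[0,1]$, both functions are continuous and strictly decreasing, take values in $(0,1)$, and agree only on a null set. Both vanish on $(1,\infty)$.
\end{assumption}

Under this assumption, with the functions evaluated at $\|z\|$, define
\[
I:=\frac2k\int_{B(0,1)}\Big(1-\sqrt{\fin\fout}-\sqrt{(1-\fin)(1-\fout)}\Big)dz,
\qquad
D:=\frac1k\int_{B(0,1)}\big(\fin+(k-1)\fout\big)dz,
\]
and $I_*:=\min\{I,D\}$. The mean degree is $\lambda D$.

Let $\err(\hat\sigma)$ be the fraction of vertices that $\hat\sigma$ mislabels, minimized over renamings of its labels. \emph{Exact recovery} means $\err=0$ with high probability, and \emph{almost-exact recovery} means $\err\to0$ in probability. Algorithm \ref{alg:recover} below takes only $G$ as input, runs in polynomial time, and returns two labelings $\hat\sigma$ and $\tilde\sigma$.

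\begin{theorem}[Recovery at bounded degree]
\label{thm:main}
Under Assumption \ref{ass:regular}, there are a constant $\lambda_0$ and a function $\epsilon(\lambda)$ tending to $0$ as $\lambda\to\infty$ with the following property. If $\lambda\ge\lambda_0$, then with high probability $\hat\sigma$ uses exactly $k$ labels and
\[
\err(\hat\sigma)\le\exp\big(-\lambda^{1-\epsilon(\lambda)}\big).
\]
\end{theorem}

\begin{theorem}[Achievability of the optimal exponent]
\label{thm:sharp}
Under Assumption \ref{ass:symmetric}, if $\lambda\to\infty$, then for every $\epsilon>0$ we have $\err(\tilde\sigma)\le e^{-(I_*-\epsilon)\lambda}$ with high probability.
\end{theorem}

\begin{theorem}[Impossibility]
\label{thm:impossibility}
The following hold for every estimator, even one that knows the model.
\begin{enumerate}
\item Under Assumption \ref{ass:regular}, let $D$ be any constant with $\int W_x\,d\mu\le D$ for all $x$. If $ne^{-\lambda D}\to\infty$, then $\err\ge ce^{-\lambda D}/\lambda$ with high probability.
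\item Under Assumption \ref{ass:symmetric}, let $\epsilon>0$. If $\lambda\to\infty$ and $ne^{-(I+\epsilon)\lambda}\to\infty$, then $\err\ge e^{-(I+\epsilon)\lambda}$ with high probability. This remains true if the positions are revealed.
\end{enumerate}
\end{theorem}

Since $|V|=\Theta(\lambda n)$ with high probability, these theorems have the following consequences.

\begin{corollary}
\label{cor:thresholds}
Under Assumption \ref{ass:regular}, almost-exact recovery from $G$ is possible if and only if $\lambda\to\infty$. Under Assumption \ref{ass:symmetric} with $\lambda\sim\beta\log n$, exact recovery from $G$ is possible in polynomial time if $\beta I_*>1$, and is impossible if $\beta I_*<1$.
\end{corollary}

For $k=2$, after rescaling space, $\beta I$ is the information metric of \cite{GJ2025}, and $\beta I>1$ is their threshold. The condition $\beta D>1$ is the threshold for the absence of isolated vertices. It can be the stronger condition, for instance when $k=2$ and $\fout$ is very small. The restriction $d\ge2$ is needed at bounded degree, since on a circle the graph falls into small pieces.

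\section{Recovery Algorithm}
\label{sec:algorithm}
Phase I joins vertices with nearly identical neighborhoods and then prunes the resulting graph until its large components are the communities. Phase II learns the connection functions, rebuilds the geometry around each vertex, and applies a likelihood test.

Let $\Lambda$ be the largest power of two not exceeding the average degree, and put
\[
K:=\lceil\log\log\Lambda\rceil,\qquad \ell_j:=\Lambda^{K^{j+1}}\quad(j\ge0).
\]
If $\Lambda<16$, the output is arbitrary. Let $A$ be the adjacency matrix, so that $(A^2)_{uw}$ counts common neighbors.

\begin{definition}[Twins]
Vertices $u,v$ are \emph{twins} if they have a common neighbor and $|(A^2)_{uw}-(A^2)_{vw}|\le\Lambda/K$ for all but at most $\Lambda e^{-K^6}$ vertices $w$. Let $T(u)$ be the set of twins of $u$. We call $u$ a \emph{core vertex} if $|T(u)|\ge\Lambda e^{-K^5}$. The graph $H_0$ has the core vertices as its vertices and joins twins.
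\end{definition}

\begin{definition}[Rivals]
Two core vertices are \emph{rivals} if their distance is at most $\sqrt\Lambda$ in $G$ and more than $\Lambda$ in $H_0$. A \emph{conflict} is a path in $H_0$ whose ends are rivals.
\end{definition}

\begin{algorithm}[ht]
\caption{\texttt{Recover}}
\label{alg:recover}
\begin{algorithmic}[1]
\Require A graph $G$.
\State \textbf{Phase I} (\texttt{Prune}):
\For{$j=0,1,\dots$, up to the first $j$ with $\ell_j\ge|V|$}
\State Form $H_{j+1}$ by deleting both members of every pair of rivals at distance at most $\ell_j$ in $H_j$.
\EndFor
\State In the final graph $H_\infty$, number the components with at least $\sqrt{|V|}$ vertices, and call them \emph{large}.
\State Let $\hat\sigma(v)$ be the number of the large component containing $v$, or $1$ if there is none.
\State \textbf{Phase II:}
\State Compute $\hat d,\hat f_{\mathrm{in}},\hat f_{\mathrm{out}}$ as in Section \ref{sec:description}.
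\For{$v\in V$}
\State Run \texttt{Propagate}$(v)$ and then \texttt{Refine}$(v)$ to obtain $\tilde\sigma(v)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\texttt{Propagate}$(v)$}
\label{alg:propagate}
\begin{algorithmic}[1]
\State Let $U$ be the set of core vertices within $\ell_8$ visibility steps of a core neighbor of $v$.
\State Set $\tau(a)=\hat\sigma(a)$ for each $a\in U$ that lies in a large component.
\While{some vertex of $U$ is unlabeled}
\State Compute the evidence $e(b,j)$ for every unlabeled $b\in U$ and every label $j$.
\State Choose $b$ to maximize the second smallest value of $e(b,\cdot)$, and set $\tau(b)=\arg\min_je(b,j)$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\texttt{Refine}$(v)$}
\label{alg:refine}
\begin{algorithmic}[1]
\State Let $U'$ be the set of core vertices within $\lceil\log K\rceil$ visibility steps of a core neighbor of $v$.
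\State Choose $F\subseteq U'$ with $|F|\le K$ to minimize $\max_{a\in U'}\min_{b\in F}\delta(a,b)$.
\State Find a placement $\zeta$ of $F$ of least misfit. Place every other $a\in U'$ with its $\delta$-nearest member of $F$.
\State Call $y\in K^{-1}\Z^{\hat d}$ a \emph{candidate} if $\|y-\zeta_a\|\le2$ for more than half of the core neighbors $a$ of $v$.
\State Maximize \eqref{eq:score} over candidates $y$ and labels $j$, and let $\tilde\sigma(v)$ be the maximizing label.
\end{algorithmic}
\end{algorithm}

\subsection{The Algorithm}
\label{sec:description}
We define the quantities used in Phase II. For core vertices $a,b$, let $p(a,b)$ be the average of $A_{uw}$ over $u\in T(a)$ and $w\in T(b)$. We say that $a$ and $b$ are \emph{visible} to each other if $p(a,b)\ge1/K$.

To learn the model, choose a vertex $u_0$ uniformly at random. If $N$ vertices lie within distance $\ell_0$ of $u_0$ in $G$, let $\hat d$ be the integer nearest to $\log N/\log\ell_0$. List the values $p(u_0,b)$ in decreasing order, over the core vertices $b$ visible to $u_0$ with $\hat\sigma(b)=\hat\sigma(u_0)$. For $t\in[0,1]$, let $\hat f_{\mathrm{in}}(t)$ be the entry a fraction $\min\{t,1-K^{-1/2}\}^{\hat d}$ of the way down the list. Define $\hat f_{\mathrm{out}}$ likewise from the vertices with $\hat\sigma(b)\ne\hat\sigma(u_0)$, and set both functions to zero on $(1,\infty)$. These define $\hat f_{ij}$ as in Assumption \ref{ass:symmetric}. Put
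\[
\hat g_{ij}(p):=\sup\{t\in[0,1]:\hat f_{ij}(t)\ge p\},
\]
with $\sup\emptyset=0$, and define $g_{ij}$ from $f_{ij}$ in the same way. Note that $g_{ij}$ is continuous and $g_{ij}(f_{ij}(t))=\min\{t,1\}$.

Given labels $\tau$, the estimated distance between $a\ne b$ is $\delta(a,b):=\hat g_{\tau(a)\tau(b)}(p(a,b))$ if they are visible, and $1$ otherwise. We set $\delta(a,a)=0$. A \emph{placement} of a labeled set $F$ is a map $\zeta$ from $F$ to the grid $K^{-1}\Z^{\hat d}\cap[-K,K]^{\hat d}$. Its \emph{misfit} is the maximum, over distinct $a,b\in F$, of
\[
\big|\,\|\zeta_a-\zeta_b\|-\delta(a,b)\big|\quad\text{if $a,b$ are visible},
\qquad
\big(1-\|\zeta_a-\zeta_b\|\big)_+\quad\text{otherwise}.
\]
For an unlabeled $b$ and a set $F$ of at most $K$ labeled vertices visible to $b$, consider the least misfit of $F\cup\{b\}$ when $b$ is given label $j$. The \emph{evidence} $e(b,j)$ against $j$ is the maximum of this quantity over $F$. Finally, the score used by \texttt{Refine} is
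\begin{equation}
\label{eq:score}
\hat S(y,j):=\sum_{a\in U'\setminus\{v\}}\Big[A_{av}\log\hat f_{j\tau(a)}\big(\min\{\|y-\zeta_a\|,1\}\big)+(1-A_{av})\log\big(1-\hat f_{j\tau(a)}(\|y-\zeta_a\|)\big)\Big].
\end{equation}
If a step is undefined, or $\hat d>K$, or $|U|>\ell_{10}$, we set $\tilde\sigma(v)=\hat\sigma(v)$.

Phase I consists of matrix products and breadth-first searches. Each exhaustive search in Phase II has size $\exp(K^{O(1)}\log\Lambda)$. This is $n^{o(1)}$ with high probability, because $\Lambda=O(\lambda)$. A time-out makes the running time polynomial on every input.

\subsection{Proof Outline}
Where the sample is typical, twins are nearby vertices of the same community. There $H_0$ consists of $k$ disjoint sheets, one for each community, and rivals lie on different sheets (Section \ref{sec:twins}). Atypical regions may glue sheets together. Because $d\ge2$, one can walk around such a region, so gluing creates a conflict whose length is controlled by the size of the region. The corresponding stage of \texttt{Prune} then removes all conflicts there. Its deletions enlarge the damaged region, but they create no new conflicts. Large damaged regions therefore need many independent causes, and they are very rare (Section \ref{sec:prune}).

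For the optimal exponent we must tolerate every fluctuation that is more likely than $e^{-I_*\lambda}$. This includes voids of constant volume, which can disconnect the sheets. Averaging over twins gives accurate edge probabilities despite the voids, and a Brunn--Minkowski argument shows that \texttt{Propagate} carries the labels across them (Section \ref{sec:propagate}). \texttt{Refine} can then test all hypotheses about the position and label of $v$. By a rearrangement inequality, a wrong label is no more competitive at a wrong position than at the true one (Section \ref{sec:refine}).

\section{Twins in Typical Regions}
\label{sec:twins}
We work under Assumption \ref{ass:regular}. By Chebyshev's inequality, the average degree lies in $[c\lambda,C\lambda]$ with high probability. So $\Lambda$ takes one of boundedly many values, and it suffices to analyze a deterministic $\Lambda=\Theta(\lambda)$. Note that $K\to\infty$ and $e^{K^7}=\lambda^{o(1)}$.

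The following partitions are used only in the analysis. Divide $\T$ into \emph{cells}, which are cubes of side $2$. (We assume that $L$ is an even integer. Otherwise, stretch all cubes slightly.) Identify the cells with lattice points, measure distances between them in the $\ell^\infty$ metric, and let $N_t(c)$ be the set of cells within distance $t$ of the cell $c$, or their union. Twins are at Euclidean distance at most $2$, so they lie in equal or touching cells.

A \emph{tile} is a set $Q\times\{i\}$, where $Q$ is a dyadic cube of side $s:=2^{-K^4}$. Fix a constant $\kappa\in(0,1)$, whose value matters only in Section \ref{sec:propagate}. A tile is \emph{thin} if it contains fewer than $\kappa$ times its expected number of vertices. Let $Z$ be the union of the thin tiles. Put $P_{uw}:=W(x_u,x_w)$, including when $u=w$.

Let $\calR(c)$ be the event that the following hold.
\begin{enumerate}[label=(R\arabic*)]
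\item $N_{30}(c)$ contains at most $K\lambda$ vertices.
\item If $u,v\in N_{28}(c)$ have the same label and lie in equal or touching tiles, then $\sum_w|P_{uw}-P_{vw}|\le\lambda/K^2$.
\item The restriction of $A-P$ to $N_{30}(c)$ has operator norm at most $\lambda e^{-K^7}$.
\end{enumerate}

\begin{lemma}
\label{lem:R}
$\P(\calR(c)^c)\le e^{-K\lambda}$.
\end{lemma}
\begin{proof}
A sum of a $[0,1]$-valued function over a Poisson process, with mean $m$, exceeds $t$ with probability at most $(em/t)^t$. So (R1) fails with probability at most $e^{-2K\lambda}$. For (R2), apply the same bound to $\sum_w\osc_{Cs}(x,x_w)$ with $t=\lambda/(2K^2)$, where $x$ is the center of a tile. The mean is $O(\lambda s)$, so the bound is $e^{-cK^2\lambda}$, and there are $O(s^{-d})$ tiles. For (R3), condition on the points and assume (R1). Hoeffding's inequality on a $1/4$-net of the unit sphere shows that the norm exceeds $2t+1$ with probability at most $2\cdot9^{K\lambda}e^{-t^2}$. Take $t=\lambda e^{-K^7}/3$.
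\end{proof}

Call a pair $u\ne w$ \emph{skewed} if $|(A^2-P^2)_{uw}|>\lambda/K^2$. Call $u$ \emph{regular} if it belongs to at most $\lambda e^{-K^7}$ skewed pairs and its tile contains at least $10\Lambda e^{-K^6}$ vertices.

\begin{lemma}
\label{lem:twins}
On $\calR(c)$, at most $\lambda e^{-K^6/2}$ vertices of $N_{28}(c)$ are irregular. Moreover, let $u\neq v$ be regular vertices in $N_{25}(c)$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $u,v$ have the same label, lie in equal or touching tiles, and do not form a skewed pair. If $\int_{Z^c}W_{x_u}^2\,d\mu$ is bounded below by a positive constant, then $u,v$ are twins.
\item If $u,v$ are joined by a chain of at most three twin relations, then $\int_{Z^c}(W_{x_u}-W_{x_v})^2d\mu=O(1/K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict $A$ and $P$ to $N_{30}(c)$. This does not change the rows of $A^2$ and $P^2$ indexed by $N_{28}(c)$. We have
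\[
\|A^2-P^2\|_F\le(\|A\|_F+\|P\|_F)\|A-P\|_{\mathrm{op}}\le2K\lambda^2e^{-K^7}.
\]
So these rows contain at most $4K^6\lambda^2e^{-2K^7}$ skewed entries, and at most $4K^6\lambda e^{-K^7}$ vertices violate the first condition of regularity. At most $O(s^{-d}\lambda e^{-K^6})$ violate the second. This proves the first claim.

Let $\phi$ be $W_{x_u}$ or $W_{x_u}-W_{x_v}$. Counting the vertices in each tile that is not thin and using Assumption \ref{ass:regular}(ii), we get
\begin{equation}
\label{eq:empirical}
\sum_w\phi(x_w)^2\ge\kappa\lambda\Big(\int_{Z^c}\phi^2\,d\mu-Cs\Big).
\end{equation}

(a) By (R2), $|(P^2)_{uw}-(P^2)_{vw}|\le\lambda/K^2$ for every $w$. Hence $|(A^2)_{uw}-(A^2)_{vw}|\le3\lambda/K^2\le\Lambda/K$ for all but $2\lambda e^{-K^7}+2$ vertices $w$. Also $(A^2)_{uv}\ge(P^2)_{uu}-2\lambda/K^2$, which is positive by \eqref{eq:empirical}.

(b) For all but $3\Lambda e^{-K^6}$ vertices $w$ we have $|(A^2)_{uw}-(A^2)_{vw}|\le3\Lambda/K$. Since $u$ is regular, its tile contains such a vertex $w\notin\{u,v\}$ that is skewed with neither $u$ nor $v$. Then $\sum_y(P_{uy}-P_{vy})P_{wy}=O(\lambda/K)$. By (R2) we may replace $w$ by $u$ in this sum. In the same way, $\sum_y(P_{uy}-P_{vy})P_{vy}=O(\lambda/K)$. Subtract the two estimates and apply \eqref{eq:empirical}.
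\end{proof}

A cell $c$ is \emph{good} if $\calR(c)$ holds, $N_{30}(c)$ contains no thin tile, and no vertex of $N_{28}(c)$ belongs to a skewed pair. It is \emph{safe} if every cell of $N_\Lambda(c)$ is good. Form a graph on $[k]$ by joining the pairs that satisfy the second alternative of Assumption \ref{ass:regular}(iv), and call two labels \emph{related} if they lie in the same component. Vertices with unrelated labels are not connected in $G$.

\begin{lemma}
\label{lem:safe}
A cell is safe with probability at least $1-\exp(-\lambda^{1-o(1)})$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item In a safe cell, every vertex is a regular core vertex. The vertices with a given label induce a nonempty connected subgraph of $H_0$, which is adjacent to the corresponding subgraph in any safe cell sharing a face.
\item Two vertices of a safe cell with different, related labels are rivals.
\item No conflict lies entirely in safe cells.
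\end{enumerate}
\end{lemma}
\begin{proof}
A tile is thin with probability at most $e^{-c\lambda s^d}$. Given (R1), a pair is skewed with probability at most $2e^{-c\lambda/K^5}$, by Hoeffding's inequality. The probability bound follows from Lemma \ref{lem:R} and a union bound.

Near a good cell, every tile has at least $c\lambda s^d\gg\Lambda e^{-K^5}$ vertices, and all of them are regular. By Lemma \ref{lem:twins} and Assumption \ref{ass:regular}(iii), vertices with the same label in equal or touching tiles are twins, and twins have the same label. This proves (a). It also shows that, in a box of good cells, two vertices with the same label at Euclidean distance $t$ are within $O((t+1)/s)$ steps in $H_0$, and hence in $G$.

For (b), let $i,j$ be joined in the graph on labels. The sum of $P_{uw}$ over $u\in c$ with label $i$ and $w\in N_1(c)$ with label $j$ is at least $c\lambda^2$. By (R1) and (R3), one of these pairs is an edge. So two vertices of $c$ with related labels are within $O(1/s)\le\sqrt\Lambda$ steps in $G$. If their labels differ, no path of length $\Lambda$ in $H_0$ joins them, since it would stay in good cells.

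For (c), the ends of such a conflict have the same label and are at Euclidean distance at most $\sqrt\Lambda$. They are therefore within $O(\sqrt\Lambda/s)\le\Lambda$ steps in $H_0$, so they are not rivals.
\end{proof}

\section{Prune}
\label{sec:prune}
In this section we prove Theorem \ref{thm:main}. We begin with the geometry of a set $\calD$ of damaged cells.

A \emph{cluster} is a component of $\calD$, where cells are adjacent if they touch, even at a corner. Given $h\le\sqrt L$, a cluster $C$ is \emph{small} if its diameter is at most $h$. We then view $C$ as a subset of $\Z^d$ and define its \emph{filling} to be the complement of the unbounded face-connected component of $\Z^d\setminus C$. A \emph{hole} is a filling that is maximal under inclusion. A cell is \emph{open} if it lies neither in $\calD$ nor in a hole.

We use the following fact \cite[Lemma 2.23]{Kesten1986}, \cite{Timar2013}. Let $d\ge2$, and let $C\subset\Z^d$ be finite and connected under touching. Then the cells of the unbounded face-connected component of $\Z^d\setminus C$ that touch $C$ form a face-connected set.

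\begin{lemma}
\label{lem:holes}
\begin{enumerate}[label=(\alph*)]
\item A hole has diameter at most $h$. The cells outside it that touch it are open and form a face-connected set.
\item Suppose that two open cells are joined by a face-connected path that meets only small clusters. Then they are joined by a face-connected path of open cells, within distance $h+1$ of the first path.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let the hole $F$ be the filling of $C$. It lies in the bounding box of $C$. Let $b\notin F$ touch $y\in F$. A shortest face-connected path from $b$ to $y$ meets $C$ and consists of cells touching $b$. So $b$ touches $C$, and the cited fact gives connectivity. Also $b\notin\calD$, since otherwise $b\in C$. Suppose that $b$ lies in the filling $F'$ of another small cluster $C'$. The cells in or touching $C$ form a face-connected set that contains $b$ and avoids $C'$. This set therefore lies in $F'$, so $F\subsetneq F'$, which contradicts maximality.

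(b) Follow the path. Whenever it enters a hole, use (a) to go around the hole to the cell that follows the path's last visit to it.
\end{proof}

Let $\calD_j$ be the set of cells that are unsafe or contain a vertex deleted before stage $j$. Put $h_j:=\lceil\ell_j^{1/(2d)}\rceil$. For large $\lambda$ we have $h_0\ge\Lambda^{10}$ and $h_{j+1}\ge\ell_j^{10}$. Let $J$ be the largest index with $\ell_{J+2}\le\sqrt L$, so that $J\ge8$ for large $n$. For $j\le J+1$, let $\calA_j(c)$ be the event that
\begin{quote}
$N_{10h_j}(c)$ meets a cluster of $\calD_j$ of diameter greater than $h_j$, or contains more than $\ell_j$ vertices.
\end{quote}
Stage $i$ looks only $\ell_i+O(\Lambda)$ cells away. Hence membership of $c$ in $\calD_j$ is determined by the points and edges in $N_{h_j}(c)$, and $\calA_j(c)$ is determined by those in $N_{13h_j}(c)$.

The next lemma is the key step. It says that where the damage is small, a single stage removes conflicts of \emph{every} length.

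\begin{lemma}
\label{lem:conflict}
Let $j\le J$. Every conflict in $H_{j+1}$ visits a cell $c$ for which $\calA_j(c)$ holds.
\end{lemma}
\begin{proof}
Suppose that a conflict $\gamma$ in $H_{j+1}$, from $u$ to $v$, visits no such cell. Define holes and open cells from $\calD_j$ and $h=h_j$. Each cell visited by $\gamma$ is open or lies in a hole. By Lemma \ref{lem:holes}(a), $\gamma$ can leave a hole only by entering an open cell. Open cells are safe, and all their vertices belong to $H_j$.

We will find a walk in $H_j$ from a vertex $a$ of $\gamma$ to a rival of $a$, contained in $N_{10h}(c)$, where $c$ is the cell of $a$. This region has at most $\ell_j$ vertices. So $a$ is deleted at stage $j$, which is a contradiction.

\emph{Case 1: $\gamma$ visits no open cell.} Then $\gamma$ lies in one hole, and we take $\gamma$ itself.

\emph{Case 2: the vertices of $\gamma$ in open cells do not all have the same label.} Let $a,b$ be two consecutive such vertices with different labels. Between them $\gamma$ stays in one hole, so their cells are at distance at most $h+2$. Their labels are related. Choose $a'$ in the cell of $a$ with the label of $b$. By Lemma \ref{lem:safe}(b), $a$ and $a'$ are rivals. Apply Lemma \ref{lem:holes}(b) to a shortest face-connected path between the two cells. With Lemma \ref{lem:safe}(a), this gives a walk in $H_j$ from $b$ to $a'$. Append it to the part of $\gamma$ from $a$ to $b$.

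\emph{Case 3: those vertices all have the same label.} Let $b$ be the first of them and $b'$ the last. Their cells are within $h+1$ of the cells of $u$ and $v$, respectively, and $\|z_u-z_v\|\le\sqrt\Lambda\le h$. As in Case 2, join $b$ to $b'$ through open cells, and use this walk in place of the middle of $\gamma$.
\end{proof}

\begin{lemma}
\label{lem:recursion}
For $j\le J+1$, we have $q_j:=\max_c\P(\calA_j(c))\le\exp(-\lambda^{(j+1)/4})$.
\end{lemma}
\begin{proof}
The region $N_{10h_j}(c)$ has $O(\lambda\sqrt{\ell_j})$ vertices in expectation, so it has more than $\ell_j$ with probability at most $e^{-\ell_j}$. If every cell of $N_{\ell_1}(c)$ is safe, then $\calD_1$ misses $N_{10h_1}(c)$ by Lemma \ref{lem:safe}(c). Since $\log\ell_1=\lambda^{o(1)}$, Lemma \ref{lem:safe} gives the claim for $j=0,1$.

Let $j\ge1$, and suppose that a cluster of $\calD_{j+1}$ of diameter greater than $h_{j+1}$ meets $N_{10h_{j+1}}(c)$. Put $M=\lceil\lambda\rceil$. The cluster contains cells $c_1,\dots,c_M\in N_{12h_{j+1}}(c)$ at mutual distances at least $\lfloor h_{j+1}/M\rfloor\ge\ell_j^5$. From each $c_i$, follow a path in the cluster until it reaches distance $h_j+1$. If this path lies in $\calD_j$, then $\calA_j(c_i)$ holds. Otherwise it passes a vertex deleted at stage $j$. That vertex is an end of a conflict in $H_j$ of length at most $\ell_j$. By Lemma \ref{lem:conflict}, $\calA_{j-1}$ then holds at a cell within $3\ell_j$ of $c_i$.

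So $\calA_j\cup\calA_{j-1}$ holds at $M$ cells of $N_{13h_{j+1}}(c)$ at mutual distances at least $\ell_j^4$. For a fixed choice of such cells these events are independent, and $N_{13h_{j+1}}(c)$ has at most $\ell_{j+1}$ cells. Therefore
\[
q_{j+1}\le e^{-\ell_{j+1}}+\big(\ell_{j+1}(q_j+q_{j-1})\big)^M.
\]
Now $\log(2\ell_{j+1})=K^{j+2}\log\Lambda+\log 2\le\lambda^{j/4}/2$ for all $j\ge1$. By induction the second term is at most $\exp(-\lambda^{1+j/4}/2)$, and the claim follows.
\end{proof}

Let $\calG$ be the event that neither $\calA_J$ nor $\calA_{J+1}$ holds at any cell. The choice of $J$ gives $\log n\le2dK^{J+4}\log\Lambda$, so $q_J,q_{J+1}\le n^{-2}$ and $\P(\calG)\ge1-2/n$. Let $\calE(c)$ be the event that, for every $7\le j\le J$, the event $\calA_j$ fails throughout $N_{\ell_{j+2}}(c)$. It is determined by $N_{2\sqrt L}(c)$, and Lemma \ref{lem:recursion} gives
\begin{equation}
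\label{eq:E}
\P(\calE(c)^c)\le e^{-\lambda^2/2}.
\end{equation}
From now on, holes and open cells refer to $\calD_{J+1}$ and $h=h_{J+1}$.

\begin{prop}
\label{prop:prune}
On $\calG$, every cell is open or lies in a hole, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each $i$, the vertices with label $i$ in open cells lie in one component $C_i$ of $H_\infty$. These $k$ components are distinct, and every other component has at most $\sqrt L$ vertices.
\item If $\calE(c)$ holds and $t\ge h_8$, then every hole meeting $N_t(c)$ has diameter at most $t$.
\item If $\calE(c)$ holds and every cell of $N_{\ell_9}(c)$ is safe, then $c$ is open.
\end{enumerate}
\end{prop}
\begin{proof}
On $\calG$ every cluster is small. By Lemma \ref{lem:conflict}, $H_{J+1}$ has no conflicts, so $H_\infty=H_{J+1}$.

(a) Open cells exist and are face-connected, by Lemma \ref{lem:holes}. So Lemma \ref{lem:safe}(a) gives the components $C_i$. For related $i\ne j$ they are distinct because they contain rivals. For unrelated labels they lie in different components of $G$. Any other component lies in a single hole and has at most $\ell_{J+1}$ vertices.

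(b) By Lemma \ref{lem:conflict} and $\calE(c)$,
\begin{equation}
\label{eq:nodeletion}
\text{no stage $i\ge8$ deletes a vertex in $N_{\ell_{i+1}/2}(c)$.}
\end{equation}
Suppose that a hole meeting $N_t(c)$ has diameter $t'>t$. Choose $j$ with $h_j<t'\le h_{j+1}$, so that $8\le j\le J$. The cluster of this hole has diameter $t'$ and lies in $N_{2t'}(c)\subseteq N_{\ell_{j+1}/2}(c)$. By \eqref{eq:nodeletion} it is contained in $\calD_j$. So $\calA_j$ holds at its cells, contradicting $\calE(c)$.

(c) By Lemma \ref{lem:safe}(c) for the stages $i\le7$, and by \eqref{eq:nodeletion} for the rest, $\calD_{J+1}$ misses $N_{\ell_9/2}(c)$. By (b), no hole can then contain $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:safe} and \eqref{eq:E}, the hypothesis of Proposition \ref{prop:prune}(c) fails with probability at most $q=\exp(-\lambda^{1-o(1)})$. It depends only on $N_{2\sqrt L}(c)$. So the fraction of cells at which it fails has mean at most $q$ and variance $O(qn^{-1/2})$. By Chebyshev's inequality, this fraction is at most $2\sqrt q$ with high probability.

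With high probability we also have $|V|=\Theta(\lambda n)$, and the squares of the vertex counts of the cells sum to $O(\lambda^2n)$. By Cauchy--Schwarz, a fraction $O(q^{1/4})$ of the vertices lie outside open cells. Each open cell has $\Omega(\lambda)$ vertices with each label. So the large components are exactly $C_1,\dots,C_k$, and $\hat\sigma$ is correct on all open cells.
\end{proof}

\section{Propagate}
\label{sec:propagate}
In this section and the next, Assumption \ref{ass:symmetric} holds and $\lambda\to\infty$. We name the large components so that $C_i$ has number $i$, and we identify the local regions under discussion with subsets of $\R^d$. We will twice use the following fact, which needs $d\ge2$:
\begin{equation}
\label{eq:null}
\text{for $z\ne z'$ and measurable $\psi$, the set $\{w:\|w-z'\|=\psi(\|w-z\|)\}$ is null.}
\end{equation}
Indeed, $w\mapsto(\|w-z\|,\|w-z'\|)$ is a submersion off a line, and the graph of $\psi$ is null in the plane.

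Since $I<2\nu_d/k$, we can fix $m\in(I,2\nu_d/k)$, and then $\kappa$ such that $m(1-\kappa+\kappa\log\kappa)>I$. Let $\calN(c)$ be the event that $\calR$ holds throughout $N_{\ell_9}(c)$ and that the thin tiles in $N_{2\ell_9}(c)$ have total $\mu$-measure at most $m$.

\begin{lemma}
\label{lem:N}
$\P(\calN(c)^c)\le e^{-I\lambda}$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:R} handles the events $\calR$. If the second condition fails, then some family of $O(s^{-d})$ tiles, of total measure greater than $m$, consists of thin tiles. There are $\exp(\lambda^{o(1)})$ such families. By the Poisson lower tail, each is thin with probability at most $\exp(-\lambda m(1-\kappa+\kappa\log\kappa))$.
\end{proof}

\begin{lemma}
\label{lem:sites}
On $\calN(c)$, there is $\rho=o(1)$ such that the following hold in $N_{\ell_9/2}(c)$.
\begin{enumerate}[label=(\alph*)]
\item Each core vertex $a$ has a \emph{site} $(\bar z_a,\bar\sigma_a)$, with $\|\bar z_a-z_a\|\le2$, such that its regular twins have label $\bar\sigma_a$ and lie within $\rho$ of $\bar z_a$. The site of a regular core vertex is $x_a$. Neighbors in $H_0$ have the same site label.
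\item In any ball of radius $20$, all but $o(\lambda)$ vertices are regular core vertices. Each tile that is not thin contains a regular core vertex.
\item For core vertices $a,b$, with $t=\|\bar z_a-\bar z_b\|$ and $f=f_{\bar\sigma_a\bar\sigma_b}$,
\[
f(t+2\rho)-e^{-K}\le p(a,b)\le f\big((t-2\rho)_+\big)+e^{-K}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi(x,y)$ be the infimum of $\int_{Y^c}(W_x-W_y)^2d\mu$ over sets $Y$ with $\mu(Y)\le m$. It is continuous and invariant under translations. If $x\ne y$ have the same position, then $W_x\ne W_y$ on a set of measure $2\nu_d/k>m$. If their positions differ, then strict monotonicity and \eqref{eq:null} show that $W_x\ne W_y$ on a set of measure at least $\nu_d>m$. So $\Phi>0$ off the diagonal. By compactness and Lemma \ref{lem:twins}(b), regular vertices joined by at most three twin relations have the same label and are at distance $o(1)$.

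By Lemma \ref{lem:twins}, at most a fraction $e^{-K^5}$ of the twins of a core vertex $a$ are irregular. Let the site of $a$ be $x_a$ if $a$ is regular, and otherwise $x_u$ for any regular twin $u$. This proves (a).

Since $m<\nu_d$ and $W_x$ is bounded below on a unit ball, the integral in Lemma \ref{lem:twins}(a) is bounded below. So a regular vertex is a core vertex if its tile has at least $2\Lambda e^{-K^5}$ vertices. This includes every tile that is not thin, and the remaining tiles in a ball of radius $20$ hold $O(s^{-d}\lambda e^{-K^5})=o(\lambda)$ vertices. This proves (b).

By (R3), $p(a,b)$ differs from the average of $P$ over $T(a)\times T(b)$ by $O(e^{K^5-K^7})$. Discard the irregular twins and use (a) to obtain (c).
\end{proof}

\begin{lemma}
\label{lem:calibrate}
With high probability, $\hat d=d$, and $\hat f_{ij}-f_{ij}$ and $\hat g_{ij}-g_{ij}$ are uniformly $o(1)$.
\end{lemma}
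\begin{proof}
Let $c$ be the cell of $u_0$. With high probability $\calN(c)$ holds, $N_{\ell_9}(c)$ is safe, $N_3(c)$ is open, and every tile in $N_3(c)$ holds $1+O(1/K)$ times its expected number of vertices. The ball of radius $\ell_0=\Lambda^K$ around $u_0$ in $G$ then has between $(cs\ell_0)^d$ and $K\lambda(C\ell_0)^d$ vertices, so $\hat d=d$.

Near $c$ there are no thin tiles. Since $f_{ij}$ jumps at $1$, we have $\int(W_{(z,i)}-W_{(z',i)})^2d\mu\ge c\|z-z'\|$ for $\|z-z'\|\le2$. So Lemma \ref{lem:twins}(b) allows $\rho=O(1/K)$ there. By Lemma \ref{lem:sites}(c), in each of the two lists all but a fraction $O(1/K)$ of the entries come from vertices $b$ with $\|z_b-z_{u_0}\|\le1-C/K$. Every such vertex with the appropriate label appears, and its entry is $f(\|z_b-z_{u_0}\|)+o(1)$. A fraction $t^d+O(1/K)$ of the list comes from distance at most $t$. Since $K^{-1/2}\gg1/K$, the quantile $\hat f(t)$ equals $f(t)+o(1)$, uniformly on $[0,1]$. Finally, if $|\hat f-f|<\epsilon$, then $g(p+\epsilon)\le\hat g(p)\le g(p-\epsilon)$, and $g$ is uniformly continuous.
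\end{proof}

Call the sample \emph{typical} if $\calG$ holds, the large components are $C_1,\dots,C_k$, and the conclusion of Lemma \ref{lem:calibrate} holds. This happens with high probability. Until the end of Lemma \ref{lem:placement} we argue deterministically, in the following setting:
\begin{equation}
\label{eq:setting}
\text{the sample is typical, $\calE(c)\cap\calN(c)$ holds, and $v\in c$ has a regular core neighbor.}
\end{equation}
Lemmas \ref{lem:sites}(c) and \ref{lem:calibrate} show the following when site labels are used:
\begin{equation}
\label{eq:distance}
\text{visible pairs have }\delta(a,b)=\|\bar z_a-\bar z_b\|+o(1),\qquad\text{and other pairs have }\|\bar z_a-\bar z_b\|\ge1-o(1).
\end{equation}

Divide space into dyadic \emph{blocks} of a small constant side $s_0$. Two blocks are \emph{in range} if all their points are within $1-s_0$ of each other. A block is \emph{$l$-rich} if the tiles of label $l$ that are not thin cover at least a fraction $\kappa_0$ of it. It is \emph{rich} if it is $l$-rich for all but at most one $l$. A block $Q$ that is not rich contains thin tiles of measure at least $(2/k)(1-\kappa_0)|Q|$. So we can fix $\kappa_0,s_0>0$ such that the blocks in $N_{\ell_9}(c)$ that are not rich have total volume at most
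\begin{equation}
\label{eq:void}
\frac{km}{2(1-\kappa_0)}<\nu_dr_0^d,\qquad\text{where }r_0:=1-3\sqrt d\,s_0.
\end{equation}

\begin{lemma}
\label{lem:rich}
In $N_{\ell_9/2}(c)$, every block is in range of a rich block. Any two rich blocks at distance $t$ are joined by a chain of $O(t+1)$ rich blocks, each in range of the next, that stays within $O(1)$ of a segment between them.
\end{lemma}
\begin{proof}
Every point within $r_0$ of a block $Q$ lies in a block in range of $Q$. So \eqref{eq:void} gives the first claim. It also shows that only boundedly many blocks are not rich.

Fix a point $z$. Among boundedly many disjoint cubical shells of thickness $2$ surrounding $B(z,20)$, one consists of rich blocks. It is connected, since $d\ge2$. Consider a component of the in-range graph on rich blocks that meets $B(z,20)$, and let $Y$ be its union. If $Y$ does not meet the shell, then it is enclosed by the shell. In that case $(Y+B(0,r_0))\setminus Y$ is covered by blocks that are not rich. By the Brunn--Minkowski inequality it has volume at least $\nu_dr_0^d$, contradicting \eqref{eq:void}. So all rich blocks meeting $B(z,20)$ are joined by chains within the outer boundary of the shell. Apply this at points spaced one unit apart along the segment.
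\end{proof}

We need an elementary form of trilateration. Suppose that $y_0,\dots,y_d$ lie in a bounded set and span a simplex of volume at least $c$. If $\zeta_0,\dots,\zeta_d\in\R^d$ have the same pairwise distances up to $o(1)$, then $\zeta_i=\varphi(y_i)+o(1)$ for an isometry $\varphi$. If also $\|\zeta-\zeta_i\|=\|y-y_i\|+o(1)$ for all $i$, with $y$ at bounded distance, then $\zeta=\varphi(y)+o(1)$. Both statements follow by expanding squared distances, which gives a well-conditioned linear system. Note that a bounded set of volume at least $c$ contains such a simplex.

\begin{lemma}
\label{lem:evidence}
There is a constant $e_0>0$ with the following property. Suppose that all labels assigned so far by \texttt{Propagate}$(v)$ are site labels, and let $b\in U$ be unlabeled. Then $e(b,\bar\sigma_b)=o(1)$. If $\bar z_b$ lies in a block in range of a rich block $Q$, all of whose regular core vertices are labeled, then $e(b,j)\ge e_0$ for all $j\ne\bar\sigma_b$.
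\end{lemma}
\begin{proof}
For the first claim, translate the sites, round them to the grid, and use \eqref{eq:distance}.

Let $i=\bar\sigma_b\ne j$. The block $Q$ is $l$-rich for some $l\in\{i,j\}$, and then $f_{il},f_{jl}$ are $\fin,\fout$ in some order. Let $Y\subseteq Q$ be the closed set covered by the tiles of label $l$ that are not thin. By Lemma \ref{lem:sites}(b), we can choose a set $F$ of at most $K$ regular core vertices of label $l$ in $Y$ whose positions are $o(1)$-dense in $Y$. All pairs in $F\cup\{b\}$ are visible.

Suppose that, along a sequence of instances with $\lambda\to\infty$, some placement $\zeta$ of $F\cup\{b\}$ with label $j$ at $b$ has misfit tending to zero. By trilateration, after an isometry, $\zeta_a=z_a+o(1)$ for all $a\in F$. Translate $Q$ to a fixed block and pass to a subsequence along which $i,j,l$ are constant, $\bar z_b\to z$, $\zeta_b\to z'$, and $Y\to Y_\infty$ in the Hausdorff metric. Then $|Y_\infty|\ge\kappa_0s_0^d$, and Lemma \ref{lem:sites}(c) gives
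\[
\|w-z'\|=g_{jl}\big(f_{il}(\|w-z\|)\big)\qquad\text{for all }w\in Y_\infty.
\]
If $z'\ne z$, this contradicts \eqref{eq:null}. If $z'=z$, then since $\|w-z\|\le1-s_0$, it forces $\fin=\fout$ on a set of positive measure. This contradicts Assumption \ref{ass:symmetric}.
\end{proof}

\begin{prop}
\label{prop:propagate}
In the setting \eqref{eq:setting}, \texttt{Propagate}$(v)$ gives every vertex of $U'$ its site label. Moreover, for each fixed $R$ and large $\lambda$, the set $U'$ contains every core vertex whose site is within $R$ of $z_v$.
\end{prop}
\begin{proof}
Visible vertices are at Euclidean distance at most $5$. So $U\subseteq N_{3\ell_8}(c)$, and $|U|\le\ell_{10}$ by (R1). Conversely, by Lemma \ref{lem:rich} and \eqref{eq:distance}, a core vertex whose site is within $t\le\ell_8$ of $z_v$ is within $O(t+1)$ visibility steps of a core neighbor of $v$. This proves the last claim.

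The initial labels are site labels. Indeed, let $a\in U\cap C_i$, and follow a path in $C_i$ from $a$ until it first reaches an open cell. Until then it stays in one hole, which lies in $N_{6\ell_8}(c)$ by Proposition \ref{prop:prune}(b). The path ends at a regular vertex with label $i$, so $\bar\sigma_a=i$ by Lemma \ref{lem:sites}(a).

By Proposition \ref{prop:prune}(b) and Lemma \ref{lem:holes}(a), there is an open cell in $N_{h_8+1}(c)$. Its blocks are rich. Since $h_8=o(\ell_8)$, its vertices belong to $U$, and they are labeled at the start.

Suppose that all labels so far are site labels and that some $a\in U'$ is unlabeled. Take a chain of rich blocks from the open cell to a block in range of the block of $\bar z_a$. All core vertices with sites in these blocks belong to $U$. Consider the first block of the chain that contains the site of an unlabeled vertex $b$. If there is none, let $b=a$. By Lemma \ref{lem:evidence}, the second smallest value of $e(b,\cdot)$ is at least $e_0$. The same is therefore true of the vertex that the algorithm chooses. Its site label has evidence $o(1)$, so it is the minimizer. The proposition follows by induction.
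\end{proof}

\section{Refine}
\label{sec:refine}
We first show that \texttt{Refine} reconstructs the surroundings of $v$.

\begin{lemma}
\label{lem:placement}
In the setting \eqref{eq:setting}, there is an isometry $\varphi$ such that $\zeta_a=\varphi(\bar z_a)+o(1)$ for all $a\in U'$ with $\|\bar z_a-z_v\|\le10$. Every other $a\in U'$ has $\|\zeta_a-\varphi(z_v)\|>5$.
\end{lemma}
\begin{proof}
The sites of $U'$ lie in a ball of radius $O(\log K)$, so $K$ of them suffice to be $o(1)$-dense among them. By Proposition \ref{prop:propagate} and \eqref{eq:distance}, the sites of the chosen set $F$ are $o(1)$-dense, and $F$ has a placement of misfit $o(1)$. So the chosen placement has misfit $o(1)$ too.

For each rich block within a fixed distance of $z_v$, some $d+1$ members of $F$ have sites within $o(1)$ of the block that span a simplex of volume at least $c$. Define $\varphi$ by one such simplex. Lemma \ref{lem:rich} and a bounded number of trilateration steps give $\zeta_a=\varphi(\bar z_a)+o(1)$ for all $a\in F$ with site in $B(z_v,11)$. The first claim follows.

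Suppose that $a\in F$ has its site outside $B(z_v,9)$ and that $\|\zeta_a-\varphi(z_v)\|\le5$. By Lemma \ref{lem:rich}, $\zeta_a$ is within $1-s_0+o(1)$ of $\zeta_b$ for some $b\in F$ with site in $B(z_v,7)$. But $a$ and $b$ are not visible, so the misfit is at least $s_0-o(1)$. This contradiction proves the second claim.
\end{proof}

For $z\in\R^d$ and a label $j$, define the ideal score
\[
S(z,j):=\sum_{u\ne v}\Big[A_{uv}\log f_{j\sigma_u}\big(\min\{\|z-z_u\|,1\}\big)+(1-A_{uv})\log\big(1-f_{j\sigma_u}(\|z-z_u\|)\big)\Big].
\]
For $\eta>0$, define $S^+$ and $S^-$ by replacing each summand with its supremum and infimum, respectively, as $\|z-z_u\|$ varies by at most $2\eta$. Fix an $\eta$-net of $B(0,4)$ and a large constant $C_1$. Call $v$ \emph{unlucky} if one of the following holds:
\begin{itemize}
\item its degree is at most $\eta\lambda$;
\item more than $C_1\lambda$ vertices lie in $B(z_v,20)$;
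\item $S^+(z_v+y,j)\ge S^-(z_v,\sigma_v)-\eta\lambda$ for some net point $y$ and some $j\ne\sigma_v$.
\end{itemize}

\begin{lemma}
\label{lem:unlucky}
For every $\epsilon>0$ there are $\eta$ and $C_1$ such that the expected number of unlucky vertices is at most $\lambda ne^{-(I_*-\epsilon)\lambda}$ for large $\lambda$.
\end{lemma}
\begin{proof}
By the Mecke formula \cite{LP2018}, it suffices to consider a vertex $v$ added at $(0,i)$. Its degree is Poisson with mean $\lambda D$. So for small $\eta$ and large $C_1$, the first two events have probability at most $e^{-(D-\epsilon/2)\lambda}$.

Fix $y$ and $j\ne i$. At a point $(w,l)$, write
\[
p=f_{il}(\|w\|),\qquad p'=f_{jl}(\|w-y\|),\qquad\tilde p=f_{jl}(\min\{\|w-y\|,1\}).
\]
The exponential formula for Poisson processes gives $\E\exp\big((S(y,j)-S(0,i))/2\big)=e^{-\lambda\Psi(y)}$, where
\[
\Psi(y)=\int\Big(1-\sqrt{p\tilde p}-\sqrt{(1-p)(1-p')}\Big)d\mu=\int\Big(\alpha+\alpha'-\alpha\alpha'-\sqrt p\sqrt{\tilde p}\Big)d\mu,
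\]
with $\alpha=1-\sqrt{1-p}$ and $\alpha'=1-\sqrt{1-p'}$. The integrals of $\alpha$ and $\alpha'$ do not depend on $y$. For each $l$, the functions $\alpha$ and $\sqrt p$ are radially nonincreasing about $0$. The functions $\alpha'$ and $\sqrt{\tilde p}-\sqrt{f_{jl}(1)}$ are nonnegative, compactly supported and radially nonincreasing about $y$. By the Hardy--Littlewood inequality \cite[Theorem 3.4]{LL2001}, the integral of a product of two such functions is largest when their centers coincide. Hence
\[
\Psi(y)\ge\Psi(0)=I.
\]
The logarithms in $S$ are bounded functions of the distance with bounded variation. So replacing the two scores by $S^+$ and $S^-$ changes $\Psi(y)$ by $O(\eta)$, uniformly in $y$. By Markov's inequality, each choice of $y$ and $j$ makes $v$ unlucky with probability at most $e^{-(I-O(\eta))\lambda}$. The number of choices is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
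Suppose that the sample is typical, that $\calE(c)\cap\calN(c)$ holds, and that $v\in c$ is not unlucky. By Lemma \ref{lem:sites}(b), all but a fraction $o(1)$ of the neighbors of $v$ are regular core vertices. In particular, \eqref{eq:setting} holds. By Lemma \ref{lem:placement}, the grid point $y_0$ nearest to $\varphi(z_v)$ is a candidate, and every candidate is within $3+o(1)$ of $\varphi(z_v)$.

For a candidate $y$, a vertex whose site is farther than $10$ from $z_v$ contributes nothing to \eqref{eq:score}. It is not a neighbor of $v$, and it is placed more than one unit from $y$. Among the at most $C_1\lambda$ vertices in $B(z_v,20)$, all but $o(\lambda)$ are regular core vertices. Those in $B(z_v,10)$ are in $U'$, are labeled correctly, and are placed with error $o(1)$. All summands are bounded, and $\hat f_{ij}\to f_{ij}$ uniformly. So if $y'$ is a net point within $\eta$ of $\varphi^{-1}(y)-z_v$, then for $j\ne\sigma_v$,
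\[
\hat S(y,j)\le S^+(z_v+y',j)+o(\lambda)<S^-(z_v,\sigma_v)-\eta\lambda+o(\lambda)\le\hat S(y_0,\sigma_v)-\eta\lambda+o(\lambda).
\]
Hence $\tilde\sigma(v)=\sigma_v$.

It remains to count the other vertices. If $N$ is the number of vertices in a cell and $B$ is any event, then $\E[N\mathbf 1_B]\le\lambda^2\P(B)+e^{-\lambda^2}$. By \eqref{eq:E} and Lemmas \ref{lem:N} and \ref{lem:unlucky}, the expected number of errors on a typical sample is therefore at most $\lambda ne^{-(I_*-\epsilon/2)\lambda}$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of Impossibility}
\label{sec:impossibility}
Mark each vertex independently with probability $1/\lambda$. Call a marked vertex \emph{selected} if no other marked vertex lies within distance $2$ of it. By Chebyshev's inequality, there are $M\ge cn$ selected vertices with high probability. We condition on the positions of the marked vertices. The unit balls around the selected vertices are disjoint and contain no other marked vertex. So the labels of the selected vertices, together with the points in their balls and the edges to those points, are independent from one ball to another.

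We may assume that the estimator takes values in $[k]$. To see this, suppose it uses more labels, and merge all but its $k$ largest classes into one of those $k$. If it originally made $r$ errors, then at most $r$ vertices lie outside these classes, so the new estimator makes $O(r)$ errors. The bounds below leave room for this factor. It then suffices to bound the number of errors for each of the $k!$ renamings separately.

\begin{proof}[Proof of Theorem \ref{thm:impossibility}]
(1) For each label $i$, a selected vertex has label $i$ and is isolated with probability at least $ce^{-\lambda D}$. So with high probability we can form $N\ge cne^{-\lambda D}$ disjoint pairs of isolated vertices, each pair having labels $1$ and $2$. Reveal the entire sample, except for which member of each pair received which of the pair's two numbers. These $N$ choices are independent and uniform, and they do not affect $G$. Each pair contains an error with conditional probability at least $1/2$, independently of the others. Hence there are at least $N/3$ errors with high probability, and $|V|=O(\lambda n)$.

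(2) Reveal all positions, and the labels of all vertices that are not selected. The remaining labels are conditionally independent. So the number of errors stochastically dominates a $\mathrm{Bin}(M,q)$ variable, where $q$ is the Bayes error for one selected vertex given the data in its ball.

We have $q\ge(2/k)q'$, where $q'$ is the Bayes error for testing label $1$ against label $2$ with equal priors. The data in the ball can be simulated from $\lceil\lambda\rceil$ independent copies of the same experiment at intensity one. Chernoff's theorem \cite{Chernoff1952} states that the Bayes error for $N$ independent observations from $P_1$ or $P_2$ is $\exp(-N(\mathcal C+o(1)))$, where $\mathcal C=\max_{t\in[0,1]}\big(-\log\int dP_1^t\,dP_2^{1-t}\big)$. Here the quantity being maximized equals $\chi(t)+\chi(1-t)$, with
\[
\chi(t)=\frac1k\int_{B(0,1)}\Big(1-\fin^t\fout^{1-t}-(1-\fin)^t(1-\fout)^{1-t}\Big)dz.
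\]
It is concave and symmetric about $t=1/2$, so $\mathcal C=I$. Thus $q\ge e^{-(I+o(1))\lambda}$ and $Mq\to\infty$. With high probability there are at least $Mq/2$ errors. This is a fraction at least $cq/\lambda\gg e^{-(I+\epsilon)\lambda}$ of the vertices.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}
We have shown that communities in a spatial network can be recovered from the graph alone, from bounded degree upward, with no knowledge of the model. For symmetric communities with strictly decreasing connection functions, the optimal error exponent is the smaller of the exponent with observed positions and the exponent for isolation.

Several questions remain. The first is to locate the critical intensity for partial recovery with hidden positions, and to compare it with the one for observed positions. The second is the optimal exponent for connection functions that have flat pieces or are not monotone. Theorem \ref{thm:main} still applies to them, but voids can make positions ambiguous, and a wrong label may fit best at a wrong position. Finally, our constants were chosen for ease of proof. A version of \texttt{Prune} that is effective at moderate degrees would be of practical interest.

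\end{document}
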